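# One sensor suffices: exponential observers for nonautonomous semilinear parabolic equations under nowhere smooth excitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The values of a solution at one prescribed point are shown to determine the whole solution of a nonautonomous reaction–convection–diffusion equation, in every dimension $d\ge2$. The reaction has to be nonlinear, the coefficients smooth near the point, and the force has to contain a term $u(t)b(x)$. Here $b$ is an explicit profile with arbitrarily small support, and $u$ is any signal, however small, that is smooth on no time interval. No genericity is assumed, and neither the nonlinearity nor the condition on $u$ can be dropped. It follows that one sensor gives a global exponential observer with any prescribed rate. We also stabilize equations with blow-up by output feedback, with one sensor and with actuators that do not depend on the size of the initial state.

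## 1. Introduction

The plant studied in this paper is the semilinear parabolic equation with scalar output

$$
\partial_ty=\Delta y+\beta(t,x)\cdot\nabla y+g(t,x,y)+u(t)b(x),\qquad w(t)=y(t,x_0). \tag{1.1}
$$

It is posed in a bounded connected smooth domain $\Omega\subset\mathbb R^d$, $d\ge2$, under homogeneous Dirichlet or Neumann conditions. The point $x_0\in\Omega$ is prescribed. The right-hand side is known, the initial state is not, and the aim is to recover $y$ from $w$.

Rodrigues [17] constructed exponential observers for such equations from averages over small regions spread through the domain. There the number of sensors is increased with the initial error, the size of the real state, the size of the coefficients and the desired rate. We show that an arbitrarily small term $u(t)b(x)$, which we call the *excitation*, reduces this number to one.

### 1.1. The main result

**Main Result.** *Let the coefficients be smooth near $x_0$ and let $g$ be nonlinear there, in the sense of Assumptions 2.1–2.2. Let $b$ agree near $x_0$ with the polynomial in Assumption 2.3, which depends only on $d$. Let $u$ be any bounded function that is $C^\infty$ on no time interval.*

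*(a) Two solutions of (1.1) with the same output on an open time interval coincide in all of $\Omega$ on that interval.*

*(b) Let $u$ be periodic. For all $M,\mu>0$ and $\varrho>1$ there is an observer, reading finitely many values of $w$ per unit time, whose estimate $\widehat y$ satisfies*

$$
|\widehat y(t)-y(t)|_\infty\le\varrho e^{-\mu t}|\widehat y(0)-y(0)|_\infty,\qquad t\ge0,
$$

*for every initial guess and every real state bounded by $M$.*

*(c) For any finite family of point sensors, (a) fails for some equation with affine $g$, whatever $u$ is. If $u$ is smooth on some interval, it also fails for some equation with any prescribed nonlinearity.*

Part (a) needs no a priori bound on the solutions, so it applies up to blow-up. In (b) the sensor, the profile and the signal do not depend on the coefficients or on $M,\mu,\varrho$; only the processing of the data does. The sensor may be replaced by an average over a small enough set. As a consequence, one sensor suffices for an open dense set of external forces (Corollary 4.3).

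### 1.2. Motivation

Observers are needed to implement feedback controls. The state feedback in [16] and the observer in [17] are semiglobal, and in both the number of devices is increased with the size of the data. In an application the devices are installed before that size is known. Theorem 6.1 gives semiglobal output feedback stabilization with fixed devices.

The mechanism is as follows. The difference $z$ of two solutions feels $u$ only through the nonlinearity. Since $u$ is nowhere smooth, every identity satisfied by $z$ at $x_0$ splits into two identities when it is differentiated in time. The resulting identities are closed under Lie brackets. They make the lowest Taylor term of $z$ at $x_0$ orthogonal to so many polynomials that it vanishes. Hence $z$ vanishes to infinite order, and strong unique continuation concludes the proof.

### 1.3. On previous related works

The determining nodes of Foias and Temam [8] and the observers in [2, 6, 17] require measurements that resolve the whole domain finely enough. The recent observer in [13] measures along the interfaces of a fine partition. Measurements in a subdomain give synchronization up to a small error in [3]. Bounds independent of the parameters are known in one space dimension [11].

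Closest in its conclusion is the theorem of Kalantarov, Kostianko and Zelik [10]. For an autonomous dissipative equation with finitely many equilibria, they prove that one generic *nonlinear* functional is asymptotically determining. They also show that linear functionals do not suffice in general. Our functional is linear and prescribed, the equation is nonautonomous, and the state is determined on every time interval. We know of no earlier result of this kind for $d\ge2$.

Several ideas come from elsewhere. Iterated Lie derivatives of the output are the classical tool of nonlinear observability, and Sussmann [19] proved that generic smooth inputs distinguish all distinguishable states of an analytic finite-dimensional system. Irregular signals are used to separate bracket terms by Kuksin, Nersesyan and Shirikyan [12]. Generating new directions through a nonlinearity goes back, for partial differential equations, to Agrachev and Sarychev [1]; see also [9, 15]. Salo and Tzou [18] use a nonlinearity to recover coefficients of elliptic equations from measurements at one point, but for an infinite family of inputs.

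### 1.4. Illustrating example

The results apply to

$$
\partial_ty=\Delta y+\beta\cdot\nabla y+ay+G(y)+f+u(t)b(x)
$$

whenever $G$ is smooth and is affine on no interval. Examples are $\pm s^3$, $-s^2$, $e^s$ and $\sin s$. For $d=2$, in polar coordinates around $x_0$, one may take any small nonzero multiple of

$$
u(t)=\sum_{k\ge0}2^{-(l+1/2)k}\cos(2^kt),\qquad b=\chi(r)\big(r^9(\cos3\vartheta+\cos5\vartheta-\sin7\vartheta+\sin9\vartheta)+r^{10}\big).
$$

Here $\chi$ is a cutoff equal to $1$ near $0$, and $l\in\mathbb N$ is arbitrary. The signal is of class $C^l$, and its $l$th derivative is a nowhere differentiable Weierstrass function.

### 1.5. Contents and notation

Section 2 lists the assumptions. Sections 3, 4 and 5 prove parts (a), (b) and (c). Section 6 treats feedback, and Section 7 discusses limitations. Auxiliary results are proved in the Appendix.

We put $x_0=0$. The unit sphere is $\mathbb S$, and $s$ is the last argument of $g$. The symbol $|\cdot|_\infty$ denotes the maximum norm, both of functions on $\Omega$ and of vectors. The space $C_0(\Omega)$ consists of the continuous functions on $\overline\Omega$ that vanish on the boundary.

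For $f(t,x)$ smooth in $x$, we write $f=O(|x|^k)$ if all $x$-derivatives of order less than $k$ vanish at $x=0$ for (almost) all $t$ under consideration. For $k\le0$ this is no condition.

## 2. Assumptions

Fix a ball $B\subset\Omega$ centered at $0$, of any radius.

**Assumption 2.1.** For some $n\ge2$ and $G\in C^\infty(\mathbb R)$,

$$
g(t,x,s)=\sum_{k=0}^{n-1}a_k(t,x)s^k+a_n(t,x)G(s).
$$

The functions $\beta,a_0,\dots,a_n$ are bounded and measurable. On $(0,\infty)\times B$ they are smooth, with every derivative bounded.

**Assumption 2.2.** We have $\inf_t|a_n(t,0)|>0$, and $G^{(n)}$ vanishes identically on no interval.

The external force is $a_0$. The choice $G=s^n$ gives polynomials with variable coefficients, and $n=2$ gives the equations of Section 1.4.

Let $Z_{k,j}$ be the homogeneous harmonic polynomial of degree $k$ that equals $C_k(x_j)$ on $\mathbb S$. Here $C_k$ is the Gegenbauer polynomial (the Chebyshev polynomial if $d=2$), of exact degree $k$. Put

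$$
N=4d+1,\qquad P(x)=\sum_{j=1}^d\ \sum_{k\in\{4j-1,\,4j+1\}}|x|^{N-k}Z_{k,j}(x).
$$

This is a homogeneous polynomial of odd degree $N$.

**Assumption 2.3.** The function $b\in L^\infty(\Omega)$ is smooth in $B$, and $b=P+|x|^{N+1}+O(|x|^{N+2})$.

**Assumption 2.4.** The function $u\in L^\infty(0,\infty)$ is *nowhere smooth*: on no open interval does it agree almost everywhere with a $C^\infty$ function.

Solutions are weak solutions that are bounded on compact time intervals. We use the maximum principle and the interior and global $W^{2,1}_q$ estimates, $q<\infty$, without further comment. The only deeper tool is space-like strong unique continuation.

**Lemma 2.5** (Escauriaza, Fernández and Vessella [7, Theorem 2]). *Let $|\partial_tz-\Delta z|\le C(|z|+|\nabla z|)$ in $(t_1-16r^2,t_1]\times B_{4r}(x_1)$. If $z(t_1,\cdot)$ vanishes to infinite order at $x_1$, then it vanishes in $B_r(x_1)$.*

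## 3. Unique continuation from a single point

We treat differences of solutions and linearizations together. Call $(y,z,\varepsilon)$ an *error triple* on an open interval $I$ if $\varepsilon\ge0$, the functions $y,z$ belong to $W^{2,1}_{q,\rm loc}(I\times\Omega)$ for all $q<\infty$, $y$ solves the equation in (1.1), and

$$
\partial_tz=\Delta z+\beta\cdot\nabla z+z\int_0^1\partial_sg(t,x,y+\sigma\varepsilon z)\,d\sigma. \tag{3.1}
$$

No boundary condition is imposed. For $\varepsilon>0$, equation (3.1) says that $y+\varepsilon z$ is a second solution. Part (a) of the Main Result is the case $\varepsilon=1$ of the following theorem.

**Theorem 3.1.** *Let Assumptions 2.1–2.4 hold on $I$, and let $(y,z,\varepsilon)$ be an error triple. If $z(t,0)=0$ for all $t\in I$, then $z=0$ in $I\times\Omega$.*

### 3.1. Auxiliary results

Fix a triple as in the theorem and an open interval $J\subset I$, and write $w(t)=y(t,0)$. Everything in this subsection takes place in $J\times B$. Differentiating the equations in $x$ shows that all $x$-derivatives of $y$ and $z$ are continuous there and locally Lipschitz in $t$.

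**Differential expressions.** Let $y_\gamma$, $\gamma\in\mathbb N^d$, be independent variables standing for $\partial_x^\gamma y$. For $k\in\mathbb Z$, let $\mathcal A^k$ consist of the finite sums of terms

$$
x^\nu\varphi(t,x,y_0)\,y_{\gamma_1}\cdots y_{\gamma_r},\qquad \varphi\text{ smooth},\quad r\ge0,\quad|\gamma_i|\ge1,\quad|\nu|-\sum_i|\gamma_i|\ge k.
$$

Put $\mathcal A=\bigcup_k\mathcal A^k$. Define the total derivatives, and a derivation for each $V\in\mathcal A$, by

$$
D_i=\partial_{x_i}+\sum_\gamma y_{\gamma+e_i}\frac{\partial}{\partial y_\gamma},\qquad\partial_V=\sum_\gamma(D^\gamma V)\frac{\partial}{\partial y_\gamma}.
$$

Set $F=\sum_i(y_{2e_i}+\beta_iy_{e_i})+g(t,x,y_0)$ and $X=\partial_t+\partial_F$, and put

$$
[V,W]=\partial_VW-\partial_WV,\qquad LV=\partial_VF-XV=\Big(\sum_iD_i^2+\beta\cdot D+\partial_sg\Big)V-XV.
$$

Each $\partial_V$ commutes with each $D_i$. Hence

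$$
[\partial_V,\partial_W]=\partial_{[V,W]},\qquad[\partial_V,X]=\partial_{LV}. \tag{3.2}
$$

Directly from the definition, $\mathcal A^k\mathcal A^l\subset\mathcal A^{k+l}$, $D_i\mathcal A^k\subset\mathcal A^{k-1}$ and $\frac{\partial}{\partial y_\gamma}\mathcal A^k\subset\mathcal A^{k+|\gamma|}$. It follows that $\partial_V\mathcal A^l\subset\mathcal A^{k+l}$ for $V\in\mathcal A^k$, and that $L\mathcal A^k\subset\mathcal A^{k-2}$.

Let $Q(x)$ be a homogeneous polynomial of degree $k$ and let $\varphi=\varphi(t,y_0)$. We write $V\sim Q\varphi$ if $V-Q\varphi\in\mathcal A^{k+1}$. The inclusions above give

$$
V\sim Q\ \Rightarrow\ LV\sim\Delta Q,\qquad\quad V\sim Q,\ W\sim R\varphi\ \Rightarrow\ [V,W]\sim QR\,\partial_s\varphi, \tag{3.3}
$$

where $\Delta Q$ is assigned degree $k-2$ even if it vanishes.

We also need exact formulas. Let $c,c'$ depend only on $(t,x)$, let $\Phi$ depend only on $(t,x,y_0)$, and put $\ell=\Delta+\beta\cdot\nabla-\partial_t$. Then $Lc=\ell c+c\,\partial_sg$, and so

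$$
[c,\Phi]=c\,\partial_s\Phi,\qquad[c',Lc]=cc'\,\partial_s^2g,\qquad[Lc,Lc']=(c'\ell c-c\,\ell c')\,\partial_s^2g. \tag{3.4}
$$

**Evaluation along the triple.** Let $\Phi[v]$ be the function of $(t,x)$ obtained by substituting $\partial_x^\gamma v$ for $y_\gamma$. Put

$$
\delta\Phi=\int_0^1\sum_\gamma\frac{\partial\Phi}{\partial y_\gamma}[y+\sigma\varepsilon z]\,\partial_x^\gamma z\,d\sigma.
$$

This is $(\Phi[y+\varepsilon z]-\Phi[y])/\varepsilon$ if $\varepsilon>0$, and the linearization of $\Phi$ if $\varepsilon=0$. In both cases the chain rule gives, for almost every $t$,

$$
\partial_t\big(\Phi[y]\big)=(X\Phi)[y]+u\,(\partial_b\Phi)[y],\qquad\partial_t\,\delta\Phi=\delta(X\Phi)+u\,\delta(\partial_b\Phi). \tag{3.5}
$$

Define

$$
\mathcal N=\{\Phi\in\mathcal A:\ \delta\Phi(t,0)=0\text{ for all }t\in J\},\qquad\mathfrak g=\{V\in\mathcal A:\ \partial_V\mathcal N\subset\mathcal N\}.
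$$

The next four propositions are proved in the Appendix.

**Proposition 3.2.** *The space $\mathfrak g$ contains $b$. It is closed under brackets, under $L$, and under multiplication by smooth functions of $t$. Moreover $\mathfrak g\subset\mathcal N$.*

**Proposition 3.3.** *We have $\Delta^{(N-1)/2}P=0$. Let $\mathcal P$ be the unital algebra generated by $P,\Delta P,\Delta^2P,\dots$ For every polynomial $H$ there are $Q_1,Q_2\in\mathcal P$ such that $HQ_1=Q_2$ on $\mathbb S$ and $Q_1\not\equiv0$ on $\mathbb S$.*

**Proposition 3.4.** *The output $w$ is nowhere smooth.*

**Proposition 3.5.** *Suppose that $z=O(|x|^m)$ on $J$, with $m\ge1$, and let $H(t,\cdot)$ be the homogeneous part of degree $m$ of its Taylor series. Let $Q$ be a homogeneous polynomial. Then the following hold for all $t\in J$.*

*(i) If $V\in\mathfrak g$ and $V\sim Q\varphi$, then $\partial_s\varphi(t,w(t))\int_{\mathbb S}QH=0$.*

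*(ii) If $c\in\mathfrak g$ depends only on $(t,x)$ and $c\sim Q$, then $\partial_s^2g(t,0,w(t))\int_{\mathbb S}QH=0$.*

### 3.2. Proof of the main Theorem 3.1

By continuity, it suffices to show that every open interval $I'\subset I$ contains an open interval $J$ on which $z=0$.

**Step 1: choice of $J$.** By Proposition 3.4, $w$ is constant on no interval.

Suppose first that $G$ agrees with a polynomial on an open interval $\Sigma\subset w(I')$. Let $p$ be its degree; then $p\ge n$ by Assumption 2.2. Since $z(t,0)=0$, we can choose $J$ and shrink $B$ so that $y+\sigma\varepsilon z$ takes values in $\Sigma$ on $J\times B$, for all $\sigma\in[0,1]$. In Steps 1–4 we then replace $G$ by this polynomial. If there is no such $\Sigma$, put $J=I'$ and $p=\infty$.

We claim that for each integer $j$ with $2\le j\le p$,

$$
\partial_s^jg(t,0,w(t))\ne0\quad\text{for a dense set of }t\in J. \tag{3.6}
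$$

Suppose that this function vanishes on a subinterval $J'$. Then so does $\partial_s^{j+1}g(t,0,w(t))$, since otherwise the implicit function theorem would make $w$ smooth somewhere. The same follows for all higher derivatives. For $i\ge n$ we have $\partial_s^ig=a_nG^{(i)}$. If $p<\infty$, the choice $i=p$ gives a contradiction. If $p=\infty$, we find that $G$ is a polynomial on the nondegenerate interval $w(J')$, which was excluded. This proves (3.6).

Now assume that $z=O(|x|^m)$ on $J$, which is true for $m=1$. Let $H$ be as in Proposition 3.5. Since $H$ is continuous in $t$, (3.6) allows us to cancel the factors $\partial_s^jg(t,0,w(t))$ in that proposition. We shall prove:

$$
\text{for each }E\in\mathcal P,\quad\int_{\mathbb S}P^kE\,H(t,\cdot)=0\quad\text{for all large }k\text{ and all }t\in J. \tag{3.7}
$$

**Step 2: proof of (3.7) for $p=\infty$.** By Proposition 3.2, (3.3) and (3.4), the space $\mathfrak g$ contains

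$$
L^lb\sim\Delta^lP,\qquad[b,Lb]=b^2\partial_s^2g\sim P^2\,\partial_s^2g(t,0,y_0).
$$

Let $E=\Delta^{l_1}P\cdots\Delta^{l_j}P$. Bracket $[b,Lb]$ successively with $L^{l_1}b,\dots,L^{l_j}b$. This gives $V\in\mathfrak g$ with

$$
V\sim P^2E\,\partial_s^{j+2}g(t,0,y_0).
$$

Proposition 3.5(i) and (3.6) yield $\int_{\mathbb S}P^2EH=0$. Since $E$ may contain any number of factors $P$, (3.7) follows.

**Step 3: proof of (3.7) for $p<\infty$.** Now $\alpha=\partial_s^pg$ depends only on $(t,x)$, and $\alpha(t,0)\ne0$. Call a homogeneous polynomial $Q$ *admissible* if $c\sim Q$ for some $c\in\mathfrak g$ depending only on $(t,x)$. In particular $P$ is admissible.

Let $Q,Q'$ be admissible, with corresponding functions $c,c'$. Bracket $[c',Lc]$ and $[Lc,Lb]$ with $b$, $p-2$ times. By (3.4), $\mathfrak g$ contains

$$
\alpha b^{p-2}cc'\qquad\text{and}\qquad\alpha b^{p-2}(b\,\ell c-c\,\ell b).
$$

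Both depend only on $(t,x)$. Dividing by $\alpha(t,0)$, we conclude that

$$
P^{p-2}QQ'\ \text{ and }\ P^{p-1}\Lambda Q\ \text{ are admissible},\qquad\text{where }\Lambda=\Delta-\frac{\Delta P}{P}. \tag{3.8}
$$

Next we show that

$$
\int_{\mathbb S}P^jQH=0\qquad\text{for all admissible }Q\text{ and all }j\ge0. \tag{3.9}
$$

Since $P^{p-1}Q$ is admissible by (3.8), it suffices to take $j\le p-2$. For $j=0$, use Proposition 3.5(ii). For $1\le j\le p-2$, formula (3.4) shows that $\mathfrak g$ contains

$$
cb^j\partial_s^{j+1}g\sim P^jQ\,\partial_s^{j+1}g(t,0,y_0).
$$

Proposition 3.5(i) applies, and (3.6) is available because $j+2\le p$. This proves (3.9).

Let $\mathcal K$ be the linear span of the rational functions $P^rQ$, with $r\in\mathbb Z$ and $Q$ admissible. By (3.8), $\mathcal K$ is an algebra. It contains $1$ and $P^{\pm1}$, and it contains $\Lambda Q$ for every admissible $Q$.

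Fix an admissible $Q$. The function $P^{-r}\Lambda(P^rQ)$ is a polynomial of degree at most two in $r$, whose coefficients are rational functions of $x$. It belongs to $\mathcal K$ for $r=0,\ p-1,\ 2(p-1)$, because $P^rQ$ is then admissible. By interpolation it belongs to $\mathcal K$ for every $r\in\mathbb Z$.

Thus $\Lambda\mathcal K\subset\mathcal K$. Since $\Delta P/P=-\Lambda1\in\mathcal K$, we obtain $\Delta\mathcal K\subset\mathcal K$, and therefore $\mathcal P\subset\mathcal K$. So for $E\in\mathcal P$ and large $k$, the function $P^kE$ is a linear combination of the polynomials in (3.9). This proves (3.7).

**Step 4: vanishing to infinite order.** Fix $t\in J$ and apply Proposition 3.3 to $H(t,\cdot)$. Take $E=Q_1Q_2$ and a large even $k$ in (3.7). Then

$$
\int_{\mathbb S}P^kQ_1^2H^2=0.
$$

The functions $P$ and $Q_1$ are real analytic and not identically zero on the connected sphere. Hence $H(t,\cdot)=0$, that is, $z=O(|x|^{m+1})$ on $J$. By induction, $z(t,\cdot)$ vanishes to infinite order at $0$ for every $t\in J$.

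**Step 5: conclusion.** Equation (3.1) has locally bounded coefficients. Lemma 2.5, applied along chains of balls in the connected set $\Omega$, gives $z(t,\cdot)=0$ for all $t\in J$. ∎

## 4. Exponential stability of the error dynamics

In this section Assumptions 2.1–2.4 hold and $u$ is periodic. We allow an additional known force $f\in L^\infty((0,\infty)\times\Omega)$ on the right-hand side of (1.1). We also allow the sensor to be a probability measure $\pi$. The point sensor is the Dirac mass at $0$, and averages over sets are included.

Given $T>0$ and $K\in\mathbb N$, the samples of a function $v$ on the window $[t_0,t_0+T]$ are

$$
\mathcal Zv=\Big(\int v(t_0+kT/K,x)\,d\pi(x)\Big)_{k=1}^K\in\mathbb R^K.
$$

Let $\Lambda_M$ be a Lipschitz constant of $g(t,x,\cdot)$ on $[-M,M]$, uniform in $(t,x)$.

**Proposition 4.1.** *For all $M,T,\theta>0$ there is $K\in\mathbb N$ with the following property. Let $|f|\le1/K$, let $\pi$ be supported in $\{|x|\le1/K\}$, and let $t_0\ge0$. Then any two solutions $y,y'$ on $[t_0,t_0+T]$ that are bounded by $M$ satisfy*

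$$
|(y'-y)(t_0+T)|_\infty\le\theta\,|(y'-y)(t_0)|_\infty+K\,|\mathcal Z(y'-y)|_\infty. \tag{4.1}
$$

*Proof.* Otherwise there is, for each $K$, a counterexample $(f_K,\pi_K,t_K,y_K,y_K')$. Translate its window to $[0,T]$. Put $\varepsilon_K=|(y_K'-y_K)(0)|_\infty$, which lies in $(0,2M]$ by uniqueness, and put $z_K=(y_K'-y_K)/\varepsilon_K$. The maximum principle gives $|z_K|\le e^{\Lambda_MT}$. The failure of (4.1) then gives

$$
|z_K(T)|_\infty>\theta,\qquad|\mathcal Zz_K|_\infty\le e^{\Lambda_MT}/K.
$$

The functions $y_K$ and $z_K$ are bounded in $W^{2,1}_q((\tau,T)\times\Omega)$ for all $\tau>0$ and $q<\infty$. Along a subsequence, the following convergences hold.

- The functions $y_K,z_K$ and their gradients converge uniformly on each $[\tau,T]\times\overline\Omega$, and $\varepsilon_K\to\varepsilon\ge0$.
- The translated coefficients converge weakly-$*$ in $L^\infty$, and with all derivatives locally in $(0,T)\times B$. Their limits satisfy Assumptions 2.1–2.2.
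- By periodicity, the translates of $u$ converge in $L^1(0,T)$ to a translate of $u$, which is nowhere smooth.

Since $f_K\to0$, the limit $(y,z,\varepsilon)$ is an error triple for the limit equation. The sampling times become dense and the supports of $\pi_K$ shrink to $0$, so $z(t,0)=0$ on $(0,T)$. Theorem 3.1 gives $z=0$, which contradicts $|z(T)|_\infty\ge\theta$. ∎

We now define the observer. Given $M,\mu>0$ and $\varrho>1$, choose $T$ with $e^{(\Lambda_M+\mu)T}\le\varrho$. Put $\theta=e^{-\mu T}$ and $t_j=jT$, and take $K$ from Proposition 4.1.

Let $\mathcal Y_j$ be the set of solutions on $[t_{j-1},t_j]$ that are bounded by $M$. It depends only on the model. For $v\in L^\infty(\Omega)$ and $\omega\in\mathbb R^K$, define a reset map by McShane's extension formula [14]:

$$
\Psi_j(v,\omega)(x)=\inf_{\eta\in\mathcal Y_j}\Big\{\eta(t_j,x)+\theta\,|v-\eta(t_{j-1})|_\infty+K\,|\omega-\mathcal Z\eta|_\infty\Big\}.
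$$

Let $\omega_j=\mathcal Zy+e_j$ be the data from the $j$th window, where $e_j$ is a measurement error. The observer starts from any $\widehat y(0)\in L^\infty(\Omega)$ and is reset by

$$
\widehat y(t_j)=\Psi_j\big(\widehat y(t_{j-1}),\omega_j\big).
$$

On $[t_j,t_{j+1})$ it solves the plant equation, with the last argument of $g$ truncated to $[-M,M]$.

**Theorem 4.2.** *Let $f$ and $\pi$ be as in Proposition 4.1, and let $y$ be a solution bounded by $M$. For every initial guess and all $t\ge0$,*

$$
|\widehat y(t)-y(t)|_\infty\le\varrho e^{-\mu t}|\widehat y(0)-y(0)|_\infty+\frac{\varrho K}{1-\theta}\sup_j|e_j|_\infty.
$$

*Proof.* The restriction of $y$ to the $j$th window belongs to $\mathcal Y_j$. At $(v,\omega)=(y(t_{j-1}),\mathcal Zy)$, every term of the infimum is at least $y(t_j,x)$ by (4.1), with equality for $\eta=y$. Hence $\Psi_j(y(t_{j-1}),\mathcal Zy)=y(t_j)$. The formula also shows that

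$$
|\Psi_j(v,\omega)-\Psi_j(v',\omega')|_\infty\le\theta|v-v'|_\infty+K|\omega-\omega'|_\infty.
$$

So the error $z=\widehat y-y$ satisfies $|z(t_j)|_\infty\le\theta|z(t_{j-1})|_\infty+K|e_j|_\infty$. Between resets, the maximum principle gives $|z(t)|_\infty\le e^{\Lambda_M(t-t_j)}|z(t_j)|_\infty$. The estimate follows from the choice of $T$ and $\theta$. ∎

This proves part (b) of the Main Result. Iterating (4.1) also shows that $x_0$ is a determining node: two bounded solutions approach each other if their outputs do.

The next statement involves no excitation.

**Corollary 4.3.** *Consider (1.1) with $u=0$. Fix $\beta,a_1,\dots,a_n,G$ as in Assumptions 2.1–2.2, and fix $M,\mu,\varrho$. Let the force $a_0$ range over the bounded uniformly continuous functions on $(0,\infty)\times\Omega$, with the supremum norm. For an open dense set of forces, the single sensor $y(t,x_0)$ gives an observer as in Theorem 4.2.*

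*Proof.* Approximate a given force by a smooth one with bounded derivatives. Add $u(t)b(x)$, with $u$ small, continuous, periodic and nowhere smooth, and with $b$ smooth and compactly supported as in Assumption 2.3. Theorem 4.2 covers every force within distance $1/K$ of this sum. ∎

## 5. Necessity of the nonlinearity and of the excitation

**Proposition 5.1.** *Let finitely many sensors be given, either points of $\Omega$ or averages over pairwise disjoint open sets. There are $a,\zeta\in C^\infty(\overline\Omega)$, with $\zeta\ne0$, such that $\Delta\zeta+a\zeta=0$, $\zeta$ satisfies the boundary condition, and every sensor vanishes on $\zeta$.*

*Proof.* Choose pairwise disjoint closed balls in $\Omega$, one for each sensor, and inside each ball a smaller concentric sphere. For a point sensor, let this sphere pass through the point. For an average, let the ball lie in the sensor region.

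Outside the balls and near their boundaries, let $\zeta$ be the positive first eigenfunction of the Laplacian. Continue it smoothly into each ball so that it is positive outside the inner sphere and negative inside. Near that sphere, let it be a radial harmonic function vanishing on the sphere.

Then $a=-\Delta\zeta/\zeta$ extends smoothly to $\overline\Omega$, and the point sensors vanish on $\zeta$. An average can be made zero by adding a positive bump outside the inner sphere or a negative bump inside it. ∎

Take $\beta=0$. If $g=as$, then for every $u$ and every solution $y$, the function $y+\zeta$ is a second solution with the same outputs.

Now suppose that $u$ is smooth on an interval, and let $G$ be arbitrary. Take $g=a_0+a_1s+G(s)$ with

$$
a_0=-G(0)-ub,\qquad a_1=a-\int_0^1G'(\sigma\zeta)\,d\sigma.
$$

On that interval, $0$ and $\zeta$ are two solutions with the same outputs. This proves part (c).

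Thus a signal $u$ works for all equations in our class and all time intervals exactly when it is nowhere smooth. The case $u=0$ shows that, without excitation, no fixed finite family of these sensors serves all coefficients.

## 6. Output based stabilization with fixed devices

Consider Dirichlet conditions and

$$
g=\sum_{k=1}^{n-1}a_k(t,x)s^k+\alpha s^n,\qquad n\ge3\text{ odd},\quad\alpha\in\mathbb R\setminus\{0\},
$$

under Assumption 2.1. For $\alpha>0$ free solutions can blow up. We replace the term $ub$ in (1.1) by a control with values in a finite-dimensional space $\mathcal U\subset L^\infty(\Omega)$.

**Theorem 6.1.** *For every $\mu>0$ there is such a space $\mathcal U$ with the following property. For every $R>0$ there are a constant $C_R$ and a causal controller, reading finitely many values $y(t,x_0)$ in each bounded time interval, such that every solution with $|y(0)|_\infty\le R$ is global and satisfies $|y(t)|_\infty\le C_Re^{-\mu t}$.*

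*Proof.* Fix $b$ and a periodic $u$ as in Section 2. Steps 2 and 3 adapt the saturation argument of [9, 15], with the Stone–Weierstrass theorem used as in [4].

**Step 1: one sensor suffices to select a control.** Apply a positive multiple of $ub$ during a time window. Suppose that all solutions compatible with the a priori information stay bounded by $M$. Their final states then have compact closure $\mathcal K\subset C_0(\Omega)$.

Suppose that each $v\in\mathcal K$ admits a subsequent control achieving some strict bounds on the solution. By continuous dependence, that control also works near $v$. Take a finite subcover of $\mathcal K$, with Lebesgue number $\lambda$, and apply Proposition 4.1 with $2M\theta<\lambda$. Any compatible solution with the observed samples ends within $\lambda$ of the real state. The samples therefore select, among finitely many controls, one that works for the real state.

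**Step 2: impulses.** Let $c,e\in C^2(\overline\Omega)\cap C_0(\Omega)$ and $v\in C_0(\Omega)$. Start at any time $t_0$ from $v+\sigma c+o(1)$ and apply the control $\sigma^ne$. We claim that, as $\sigma\to\infty$,

$$
y(t_0+\tau\sigma^{-n})-\sigma c\ \longrightarrow\ v+\tau(\alpha c^n+e), \tag{6.1}
$$

uniformly in $x$, $t_0$ and $\tau\in[0,1]$.

Indeed, while $\widetilde y=y-\sigma c$ stays bounded, it satisfies

$$
(\partial_t-\Delta-\beta\cdot\nabla)\widetilde y=\sigma^n(\alpha c^n+e)+O(\sigma^{n-1}).
$$

The evolution operator $U(t,t')$ of the left-hand side is a contraction in $L^\infty$. For each $v\in C_0(\Omega)$ we have $U(t,t')v\to v$ uniformly as $t-t'\to0$. Duhamel's formula gives both the boundedness and (6.1).

**Step 3: reaching a small ball.** Let $\phi$ be the positive first Dirichlet eigenfunction, and put $\mathcal U_0=\operatorname{span}\{\phi,x_1\phi,\dots,x_d\phi\}$. Let $\mathcal C$ consist of those $c\in C_0(\Omega)$ with the following property: from every state $v\in C_0(\Omega)$, at every time, every neighborhood of $v+c$ can be reached in arbitrarily short time by a bounded $\mathcal U_0$-valued control.

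The set $\mathcal C$ is closed under sums and limits, and it contains $\mathcal U_0$ by (6.1). Suppose that $\mathbb Rc\subset\mathcal C$, with $c\in C^2(\overline\Omega)$. Add $\sigma c$ approximately, wait for a time $\sigma^{-n}$, and subtract $\sigma c$ approximately. By (6.1), $\alpha c^n\in\mathcal C$. Since $n$ is odd, $\mathbb Rc^n\subset\mathcal C$.

By polarization, the linear space of such functions $c$ is closed under products of $n$ factors. It therefore contains $\phi$ times the algebra generated by $\phi^{n-1}$ and the $x_i\phi^{n-1}$. By the Stone–Weierstrass theorem, $\mathcal C=C_0(\Omega)$.

Now excite the plant for a time so short that all solutions from the ball of radius $R$ stay bounded by $R+1$. By Step 1, a controller can then bring the state into any prescribed ball around $0$, with time and supremum norm bounded uniformly over these solutions.

**Step 4: small states.** Suppose that $|y(t_0)|_\infty\le r$, and apply $rub$ for one unit of time. Since $g(t,x,0)=0$, there are $C_1\ge1$ and a compact set $\mathcal K_1\subset C_0(\Omega)$ such that

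$$
|y|\le C_1r,\qquad y(t_0+1)/r\in\mathcal K_1,
$$

for all $t_0$ and all $r\le r_0:=1/(2C_1+2)$.

Choose $\eta>0$ with $2\eta e^{\Lambda_1}\le e^{-2\mu}$. Choose a finite-dimensional space $\mathcal U_1\subset C_c^\infty(\Omega)$ at distance less than $\eta$ from each point of $\mathcal K_1$. By (6.1) with $c=0$ and by Step 1, a $\mathcal U_1$-valued impulse brings the state to norm less than $2\eta r$. It does so in time less than one, keeping $|y|<(2C_1+2)r$. With zero control afterwards, $|y(t_0+2)|_\infty\le e^{-2\mu}r$.

Apply Step 3 to reach the ball of radius $r_0$, and then iterate Step 4. The space $\mathcal U=\mathbb Rb+\mathcal U_0+\mathcal U_1$ does not depend on $R$. ∎

## 7. Final remarks

### 7.1. On the hypotheses

The observer in [17] needs no excitation, allows nonlinear convection, and requires no smoothness of the coefficients. Our theorem needs smooth coefficients and linear convection in $B$. Outside $B$, its proof uses only the differential inequality in Lemma 2.5. Nonlinear convection at the sensor remains open.

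For $G(s)=|s|^{r-1}s$ with $r>1$, the proof applies near every time at which $w(t)\ne0$. Two solutions with equal outputs therefore agree at all such times.

Some asymmetry of $b$ is necessary. If the domain, the coefficients and $b$ are radial about $x_0$, then rotated solutions have the same output.

### 7.2. On practicability

The constant $K$ comes from a compactness argument, and we have no estimate for it. It controls both the sampling frequency and the sensitivity to noise. Our reset map is also more costly than the linear injection in [17].

For fixed $M,\mu,\varrho$, the freedom in $f$ allows the Weierstrass series of Section 1.4 to be replaced by a finite partial sum. This agrees with Section 5, since the number of terms depends on the equation.

The controller of Theorem 6.1 excites the plant even when $y(0)=0$. The theorem asserts uniform exponential convergence, not Lyapunov stability.

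## Appendix

### A.1. Proof of Proposition 3.2

We first record a bootstrap principle.

> **(B)** On no open interval is $u$ almost everywhere equal to a smooth function of $t$ and of finitely many Taylor coefficients of $y$ and $z$ at $x=0$.

Indeed, these coefficients are continuous. By (3.5), the time derivative of each is a smooth function of $t$, $u$ and finitely many coefficients. If $u$ had such a representation, it would be continuous. Moreover, $u\in C^k$ would make all coefficients $C^{k+1}$, and hence $u\in C^{k+1}$. So $u$ would be smooth, against Assumption 2.4.

Let $\Phi\in\mathcal N$. By (3.5),

$$
\delta(X\Phi)(t,0)+u(t)\,\delta(\partial_b\Phi)(t,0)=0\qquad\text{for almost every }t.
$$

If the continuous function $\delta(\partial_b\Phi)(t,0)$ were nonzero somewhere, we could solve locally for $u$, contradicting (B). Hence $\partial_b\Phi\in\mathcal N$, and then $X\Phi\in\mathcal N$.

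Thus $b\in\mathfrak g$. Closure under brackets and under $L$ follows from (3.2). Closure under multiplication by $\chi(t)$ follows from $\partial_{\chi V}=\chi\partial_V$. Finally, $y_0\in\mathcal N$ because $z(t,0)=0$, and so $V=\partial_Vy_0\in\mathcal N$ for every $V\in\mathfrak g$. ∎

### A.2. Proof of Proposition 3.3

If $Z$ is a homogeneous harmonic polynomial of degree $k$, then

$$
\Delta(|x|^{2i}Z)=2i(2i+2k+d-2)\,|x|^{2i-2}Z. \tag{A.1}
$$

The harmonic components of $P$ have degrees $3,5,\dots,N$, each occurring once. On $\mathbb S$, the polynomial $\Delta^lP$ is therefore a combination, with positive coefficients, of the components of degree at most $N-2l$. This gives $\Delta^{(N-1)/2}P=0$. The system is triangular, so each component is the restriction of an element of $\mathcal P$. In particular this holds for $C_{4j-1}(x_j)$ and $C_{4j+1}(x_j)$.

The field extension $\mathbb R(s)/\mathbb R(C_k(s))$ has degree $k$. So the degree of $\mathbb R(s)$ over $\mathbb R(C_{4j-1},C_{4j+1})$ divides the coprime integers $4j-1$ and $4j+1$, and equals one.

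Hence each coordinate $x_j$ is, on $\mathbb S$, a quotient of two elements of $\mathcal P$. The denominator is a nonzero polynomial in $x_j$, so it is not identically zero on $\mathbb S$. Products of nonzero real analytic functions on the connected sphere are nonzero. Clearing denominators proves the claim for every polynomial $H$. ∎

### A.3. Proof of Proposition 3.4

Put $\kappa=(N+1)/2$ and $\beta_0=\beta(t,0)$. If $Q(t,x)$ is a homogeneous polynomial of degree $k$ in $x$, then $LQ-\Delta Q-\beta_0\cdot\nabla Q\in\mathcal A^k$. Induction from Assumption 2.3 gives, for $1\le j\le\kappa$,

$$
L^jb-\Delta^jP-\Delta^j|x|^{N+1}-j\,\beta_0\cdot\nabla\Delta^{j-1}P\in\mathcal A^{N+2-2j}.
$$

Thus $L^jb$ vanishes at $x=0$ for $j<\kappa$. Since $\Delta^{\kappa-1}P=0$, the expression $L^\kappa b$ equals the constant $c_*=\Delta^\kappa|x|^{2\kappa}>0$ at $x=0$.

By (3.2),

$$
\partial_bX^jy_0=\sum_{i=0}^j\binom ji X^{j-i}L^ib.
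$$

The derivation $X$ commutes with setting $x=0$. So at $x=0$ this expression is zero for $j<\kappa$ and equals $c_*$ for $j=\kappa$. Repeated use of (3.5) gives

$$
w^{(\kappa+1)}(t)=(X^{\kappa+1}y_0)[y](t,0)+c_*u(t).
$$

If $w$ were smooth on an interval, this would contradict (B). ∎

### A.4. Proof of Proposition 3.5

We collect four facts.

First, $H$ is harmonic. Indeed, $\partial_tz=O(|x|^m)$, so (3.1) gives $\Delta z=O(|x|^{m-1})$.

Second, $\frac{\partial}{\partial y_\gamma}\mathcal A^k\subset\mathcal A^{k+|\gamma|}$ and $\partial_x^\gamma z=O(|x|^{m-|\gamma|})$. Hence

$$
V\in\mathcal A^k\ \Rightarrow\ \delta V=O(|x|^{k+m}). \tag{A.2}
$$

Third, $\delta(D_iV)=\partial_{x_i}\delta V$. The definition of $L$ and (3.5) then give

$$
\delta(LV)=(\Delta+\beta\cdot\nabla-\partial_t)\,\delta V+\delta(V\partial_sg)+u\,\delta(\partial_bV). \tag{A.3}
$$

Fourth, if $E$ is a homogeneous polynomial of degree $2i$, then $\Delta^iE$ is a positive multiple of $\int_{\mathbb S}E$, with a factor depending only on $i$ and $d$. This follows from (A.1) and the decomposition into spherical harmonics.

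Let $k=\deg Q$. If $k+m$ is odd, then $\int_{\mathbb S}QH=0$ by parity. So let $k+m=2i$.

**(i)** We claim that, for $j\ge0$,

$$
\delta(L^jV)=\partial_s\varphi(t,w(t))\,\Delta^j(QH)+O(|x|^{k+m-2j+1}).
$$

For $j=0$ this follows from $V\sim Q\varphi$ and (A.2). For the induction step, apply (A.3) to $L^jV\in\mathcal A^{k-2j}$. By (A.2), every term other than $\Delta\,\delta(L^jV)$ is $O(|x|^{k+m-2j-1})$, which proves the claim.

Since $L^iV\in\mathfrak g\subset\mathcal N$, evaluation at $x=0$ gives $\partial_s\varphi(t,w(t))\,\Delta^i(QH)=0$. The fourth fact proves (i).

**(ii)** Put $V_j=L^jc$, so that $V_j-\Delta^jQ\in\mathcal A^{k-2j+1}$ by (3.3). Write $g_2=\partial_s^2g(t,0,w(t))$. Define $E_0=0$ and $E_{j+1}=\Delta E_j+H\Delta^jQ$; then $E_j$ is homogeneous of degree $k+m-2j+2$. We claim that

$$
\delta V_j=g_2E_j+O(|x|^{k+m-2j+3}).
$$

For $j=0$ this holds because $\delta c=0$. Assume it for $j$, so that in particular $\delta V_j=O(|x|^{k+m-2j+2})$. The product rule gives

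$$
\delta(V_j\partial_sg)=V_j[y]\,\delta(\partial_sg)+(\partial_sg)[y+\varepsilon z]\,\delta V_j=g_2H\Delta^jQ+O(|x|^{k+m-2j+1}).
$$

The terms $\beta\cdot\nabla\delta V_j$ and $\partial_t\delta V_j$ are also $O(|x|^{k+m-2j+1})$. So is $\delta(\partial_bV_j)$, by (A.2), because $b\in\mathcal A^1$. Now (A.3) gives the claim for $j+1$.

Since $V_{i+1}\in\mathcal N$, evaluation at $x=0$ yields

$$
0=g_2E_{i+1}=g_2\sum_{l=0}^i\Delta^{i-l}(H\Delta^lQ).
$$

The $l$th summand is a positive multiple of $\int_{\mathbb S}H\Delta^lQ$. As $H$ is harmonic, only the harmonic component of $Q$ of degree $m$ contributes to this integral. By (A.1) the integral is a nonnegative multiple of $\int_{\mathbb S}HQ$, and the multiple is $1$ for $l=0$. The sum is therefore a positive multiple of $\int_{\mathbb S}HQ$, which proves (ii). ∎
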